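# A short proof that Postnikov stems determine the pages of the homotopy spectral sequence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baues and Blanc showed that the $E^{r+2}$-term of the homotopy spectral sequence of a simplicial space is determined by its spiral $r$-system, and gave a formula for $d^{r+1}$. We deduce both statements from one short induction on exact couples, and obtain a closed formula for the page. We also prove the cosimplicial version, including its fringe. Finally, we show that for $r\ge2$ the construction does not extend to all unrealizable stems.

## 1. The theorem

As in [BB], spaces are pointed and connected. We use functorial Postnikov sections $P^n$ and functorial $(k-1)$-connected covers $X\langle k\rangle$. On (co)simplicial spaces they are applied levelwise and followed by functorial Reedy fibrant replacement. Results of [BB] are numbered as in the arXiv version.

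### The spiral spectral sequence

A simplicial space $X$ has a natural *spiral exact sequence* [DKS, §8]
$$
\cdots\to D_{t-1,i+1}\xrightarrow{\,s\,}D_{t,i}\xrightarrow{\,h\,}E_{t,i}\xrightarrow{\,\partial\,}D_{t-2,i+1}\xrightarrow{\,s\,}D_{t-1,i}\to\cdots\tag{1}
$$
for each $i\ge1$. Here $E_{t,i}=\pi_t\pi_iX$, and $D_{t,i}=\pi^\natural_{t,i}X$ is the natural homotopy group. Both vanish for $t<0$.

We call $i$ the *row*. We extend (1) to rows $i\le0$ by putting $E=0$ there and letting the maps $s$ into these rows be identities. Groups are written additively; the possible noncommutativity in total degree $1$ plays no role.

The *spiral spectral sequence* is the spectral sequence of the exact couple (1). Thus, for $m\ge0$,
$$
Z_m=\partial^{-1}(\operatorname{im}s^m),\qquad B_m=h(\ker s^m),\qquad E^{m+2}=Z_m/B_m,
$$
and $d^{m+2}[a]=[hx]$ whenever $\partial a=s^mx$. From $E^2$ on, it agrees up to sign with the Bousfield–Friedlander spectral sequence [DKS, §8.4].

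### Stems

Fix $r\ge0$. The *windows* of $X$ are the simplicial spaces $W_k=W_kX=P^{k+r}X\langle k\rangle$, for $k\ge0$. With the natural maps $q\colon W_{k+1}\to W_k$ they form the *Postnikov $r$-stem* $\mathcal P[r]X$. The *spiral $r$-system* of $X$ consists of the sequences (1) for all the windows, together with the maps induced by $q$.

Both maps in
$$
X\longleftarrow X\langle k\rangle\longrightarrow W_k\tag{2}
$$
are isomorphisms on $\pi_j$ for $k\le j\le k+r$, and hence on $E$ in these rows. We use (2) to identify these groups. Between two windows, the resulting identification is the one induced by $q$, so it is part of the spiral system.

**Theorem A** (cf. [BB, Theorem 3.14]). *Let $X$ be a simplicial space, let $r,i\ge0$, and put $k=\max(i-r,0)$.*

**(a)** *The spiral $r$-system of $X$ determines the pages $E^2,\dots,E^{r+2}$ and the differentials $d^2,\dots,d^{r+1}$. Explicitly,*
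$$
E^{r+2}_{t,i}(X)=\frac{h\big(D_{t,i}W_i\big)}{h\big(\ker(s^r\colon D_{t,i}W_k\to D_{t+r,i-r}W_k)\big)}.
$$

**(b)** *Let $r\ge1$. The map $h\colon D_{t-r-1,i+r}W_i\to E_{t-r-1,i+r}$ is an isomorphism. If $a,b\in E^2$ are any representatives of $\alpha\in E^{r+1}_{t,i}(X)$ and $\beta\in E^{r+1}_{t-r-1,i+r}(X)$, then*
$$
d^{r+1}\alpha=\beta\iff s^{r-1}h^{-1}(b)=\partial a\ \text{ in }D_{t-2,i+1}W_i.
$$

Part (b) is the formula of [BB]. It uses representatives in $E^2$, so it has no meaning for $r=0$.

### Earlier proofs

Baues and Blanc first treat $r=1$. They then follow a class by successive lifts through the $E^1$ exact couple of the chain and cycle objects of $P^r\Omega^iX$. To relate this couple to that of $X$, they commute cycle objects with Postnikov sections. This step is delicate: for homotopically constant $X$, the $t$-th cycle object is $\Omega^tX_0$.

The dependence on Postnikov truncations was taken up again by Baues, Blanc and Chorny [BBC], and for the Adams spectral sequence by Blanc and Ghosh [BG]. Blanc and Meadows [BM, §§5–8] prove versions for (co)simplicial objects in an $\infty$-category. They first describe the differentials as extension problems for finite diagrams. Another route is décalage, which requires a theorem comparing the spectral sequence with that of the levelwise Postnikov tower; see [A] and [L, §6] for cosimplicial versions.

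### What is new

The main contribution is the proof in §2. It uses only the exactness and naturality of (1), its vanishing for $t<0$, and the maps (2). It needs no chain-level description of the differentials, no second filtration, no convergence theorem, and no comparison of the groups $D$ of $X$ with those of a window. It also gives the formula in (a); an explicit formula for the page appears in [BB] only for $r\le1$.

The ingredients are classical. The view of differentials as relations goes back to Puppe [P] and is used in [BK2]. Lemma 1 is a variant, for a band of rows, of the usual comparison lemma for spectral sequences. Truncations are also used to identify differentials in [MS].

Sections 3 and 4 are supplements, on the cosimplicial theorem and on unrealizable stems. The proof of Theorem A does not use them.

## 2. Proof of Theorem A

For an exact couple of the form (1) and $m\ge1$, consider the subgroup
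$$
R_m=\{(a,hx):\partial a=s^{m-1}x\}\subseteq E_{t,i}\times E_{t-m-1,i+m}.
$$
By definition,
$$
\{a:(a,b)\in R_m\text{ for some }b\}=Z_{m-1},\qquad \{b:(0,b)\in R_m\}=B_{m-1}.\tag{3}
$$
Since $\ker h=\operatorname{im}s$ and $\operatorname{im}\partial=\ker s$, we also have
$$
\{a:(a,0)\in R_m\}=Z_m,\qquad \{b:(a,b)\in R_m\text{ for some }a\}=B_m.\tag{4}
$$
For $a,b\in Z_{m-1}$, the definition of the differential and (3) give
$$
d^{m+1}[a]=[b]\iff(a,b)\in R_m.\tag{5}
$$

**Lemma 1.** *Suppose a map of exact couples of the form (1) is an isomorphism on $E$ in rows $i,\dots,i+m$. Then it identifies the groups $Z_m$ in row $i$, the groups $B_m$ in row $i+m$, and, if $m\ge1$, the relations $R_m$ between these two rows.*

*Proof.* We use induction on $m$, for all $i$ at once. For $m=0$ we have $Z_0=E$ and $B_0=0$.

Let $m\ge1$. Identify the given rows of the two couples, and mark the target couple by primes. Naturality gives $R_m\subseteq R'_m$. By induction, $Z_{m-1}=Z'_{m-1}$ in row $i$ and $B_{m-1}=B'_{m-1}$ in row $i+m$.

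Take $(a,b)\in R'_m$ and apply (3). Since $a\in Z'_{m-1}=Z_{m-1}$, there is a pair $(a,b_0)\in R_m$. Then $(0,b-b_0)\in R'_m$, so $b-b_0\in B'_{m-1}=B_{m-1}$. Hence
$$
(a,b)=(0,b-b_0)+(a,b_0)\in R_m.
$$
Thus $R_m=R'_m$, and (4) gives the claims about $Z_m$ and $B_m$. ∎

*Proof of Theorem A.* Apply Lemma 1 to both maps in (2), once for $W_i$ and once for $W_k$. Negative rows cause no trouble, since $E$ vanishes there. For $m\le r$ we obtain:

- $Z_m$ in row $i$, and $R_m$ starting in row $i$, are the same for $X$ as for $W_i$;
- $B_m$ in row $i$ is the same for $X$ as for $W_k$.

Together with (5), this proves the first sentence of (a).

It remains to compute in $W_i$. Above row $i+r$ we have $E=0$, so $s\colon D_{t-1,j+1}\to D_{t,j}$ is onto for $j>i+r$. Induction on $t$, starting from $t=-1$, gives $D=0$ in those rows. This has two consequences.

First, in row $i$ we have $Z_r=\partial^{-1}(s^rD_{t-r-2,i+r+1})=\ker\partial=\operatorname{im}h$. This gives the formula in (a).

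Second, $h$ is an isomorphism in row $i+r$, by (1). So $(a,b)\in R_r$ exactly when $\partial a=s^{r-1}h^{-1}(b)$. With (5), this proves (b). ∎

**Remark.** If $i\ge r$, then $i$ is the top row of $W_{i-r}$, where $h$ is an isomorphism. So (a) becomes
$$
E^{r+2}_{t,i}(X)\cong\operatorname{im}\Big(D_{t,i}W_i\xrightarrow{\,q^r\,}D_{t,i}W_{i-r}\xrightarrow{\,s^r\,}D_{t+r,i-r}W_{i-r}\Big).
$$
For $r=1$ this is the description of $E^3$ in [BB, Proposition 3.7].

## 3. The cosimplicial theorem

The cosimplicial spectral sequence has a fringe of pointed sets, where the exact sequences stop. To cover the fringe, we replace Lemma 1 by a lifting argument.

Let $X$ be a Reedy fibrant cosimplicial pointed connected simplicial set. Put $T_n=\operatorname{Tot}_nX$, with $T_n=*$ for $n<0$. Let $T_{[l,m]}$ be the fibre of $T_m\to T_{l-1}$, and put $F_n=T_{[n,n]}$. Write $N^n$ for the intersection of the kernels of the codegeneracies in level $n$.

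For every Reedy fibrant pointed cosimplicial simplicial set $K$, connected or not, there are natural identifications [BK1, X.6.3]
$$
F_nK\cong\Omega^nN^nK,\qquad \pi_iN^nK\cong N^n\pi_iK\subseteq\pi_iK^n.\tag{6}
$$

Let $j=i-n\ge0$, so that $E_1^{n,i}=\pi_jF_n=N^n\pi_iX$. By definition [BK1, IX.4], an element of $\pi_jF_n$ survives to $E_{r+2}$ if its image in $\pi_jT_n$ lifts to $\pi_jT_{n+r+1}$. The term $E_{r+2}^{n,i}$ is the set of survivors modulo the action of $\ker(\pi_{j+1}T_{n-1}\to\pi_{j+1}T_{n-r-2})$.

The spiral sequence is now the first derived sequence of the tower:
$$
\cdots\to D^{n-2}_{j+1}\to E_2^{n,i}\to D^n_j\to D^{n-1}_j\to\cdots,\qquad D^n_j=\operatorname{im}(\pi_jT_{n+1}\to\pi_jT_n).
$$
Up to indexing, the $D^n_j$ are the natural cohomotopy groups of [BB]. For $j=0$ the sequence includes, as usual, the action of $D^{n-2}_1$ on $E_2^{n,n}$. It determines

- the subset $Z_r\subseteq E_2^{n,i}$ of classes whose image in $D^n_j$ comes from $D^{n+r}_j$;
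- the relation $\sim_r$ on $E_2^{n,i}$ of lying in one orbit of $\ker(D^{n-2}_{j+1}\to D^{n-r-2}_{j+1})$.

The definition above says that $E_{r+2}^{n,i}=Z_r/{\sim_r}$. Windows and spiral systems are defined as in §1.

**Theorem B** (cf. [BB, Theorem 4.12]). *Let $i\ge n\ge0$ and $k=\max(i-r,0)$. In $E_2^{n,i}$, the subset $Z_r$ is the same for $X$ as for $W_i$, and the relation $\sim_r$ is the same for $X$ as for $W_k$. Hence the spiral $r$-system of $X$ determines $E_{r+2}$.*

**Lemma 2.** *Let $f\colon X\to Y$ be a map of Reedy fibrant cosimplicial pointed connected simplicial sets, and let $j\ge0$. Suppose that the levelwise homotopy fibres of $f$ have trivial $\pi_p$ for all $p\ge0$ with $l+j-1\le p\le m+j-1$. Then $T_{[l,m]}X\to T_{[l,m]}Y$ is surjective on $\pi_j$ and, if $j\ge1$, injective on $\pi_{j-1}$.*

*Proof.* We may assume that $f$ is a Reedy fibration, with fibre $K$. It suffices to solve every lifting problem for $T_{[l,m]}f$ against $\partial\Delta^j\subset\Delta^j$.

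A $j$-simplex of $T_{[l,m]}X$ is a family of maps $\Delta^n\times\Delta^j\to X^n$, for $0\le n\le m$, compatible with cofaces and codegeneracies and trivial for $n<l$. We build the lift by induction on $n$.

At stage $n\ge l$, the map is prescribed on the boundary of the $(n+j)$-ball $\Delta^n\times\Delta^j$. Its composite with the matching fibration
$$
X^n\to Y^n\times_{M^nY}M^nX
$$
is also prescribed; here $M^n$ is the matching object for the codegeneracies. The fibre of this fibration is $N^nK$. As $X^n$ is connected, the obstruction can be moved to the base point, so it lies in $\pi_{n+j-1}N^nK$. This is trivial by (6) and the hypothesis. If $n=j=0$, we only need the fibration $X^0\to Y^0$ to be onto, which holds because $Y^0$ is connected. ∎

*Proof of Theorem B.* Following Cartan and Eilenberg [CE, XV.7], consider
$$
\pi_jT_{[n,n+r+1]}\xrightarrow{\,u\,}\pi_jF_n\xrightarrow{\,v\,}\pi_jT_{[n-r-1,n]}.
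$$
The image of $u$ is the set of survivors, because $T_{[n,n+r+1]}=F_n\times_{T_n}T_{n+r+1}$. The nonempty fibres of $v$ are the orbits used to define $E_{r+2}$. This follows from the fibration $F_n\to T_{[n-r-1,n]}\to T_{[n-r-1,n-1]}$, whose base is the fibre of $T_{n-1}\to T_{n-r-2}$.

For any window $W_c$, the homotopy fibres of the maps $X\leftarrow X\langle c\rangle\to W_c$ have trivial homotopy in degrees $c-1,\dots,c+r$. For $c=i$ and for $c=k$, both maps are also bijections on $\pi_jF_n$, by (6).

For $c=i$, Lemma 2 shows that both maps are surjective on the source of $u$. So the images of $u$ agree. For $c=k$, Lemma 2, with $j+1$ in place of $j$, shows that both maps are injective on the target of $v$. So the fibres of $v$ agree. Passing from $E_1$ to $E_2$ gives the theorem. ∎

The differentials are recovered in the same way. For $j\ge1$ and $1\le m\le r$, the relation inducing $d_{m+1}$ is the image of the map
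$$
\pi_jT_{[n,n+m]}\to\pi_jF_n\times\pi_{j-1}F_{n+m+1}
$$
given by projection and the connecting map. The two maps comparing $X$ with $W_i$ are surjective on its source, by Lemma 2, and bijective on its target, by (6). So this relation is the same for $X$ as for $W_i$.

## 4. Unrealizable stems

An abstract *simplicial $r$-stem* is a tower $\cdots\to Q_1\to Q_0$ of Reedy fibrant simplicial spaces such that $\pi_jQ_k=0$ unless $k\le j\le k+r$, and $Q_{k+1}\to Q_k$ is an isomorphism on $\pi_j$ for $k<j\le k+r$. An *$(r+1)$-truncated spectral sequence* has pages up to $E^{r+1}$ and a last homomorphism $d^{r+1}$, which need not square to zero.

Corollary 3.17 of [BB] makes two assertions. One is that $\mathcal P[r]X$ yields the $(r+1)$-truncation of the spectral sequence of $X$. This is contained in Theorem A.

The other is that every abstract simplicial $r$-stem has an $(r+1)$-truncated spiral spectral sequence. For $r=0$ this is just the Moore complex of the homotopy groups. For $r=1$ one takes $d^2=h\partial$ in each window. For larger $r$ the assertion fails.

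**Proposition C.** *Let $r\ge2$. There is no functor from simplicial $r$-stems to $(r+1)$-truncated spectral sequences that has $E^2_{t,i}(Q)=\pi_t\pi_iQ_i$, naturally in $Q$, and gives the usual differentials on the stems $\mathcal P[r]X$.*

*Proof.* For $t>m\ge1$ and $i\ge1$, take the double complex of free abelian groups with generators
$$
x_p\text{ in bidegree }(t-p,\,i+p),\qquad y_p\text{ in bidegree }(t-p-1,\,i+p)\qquad(0\le p\le m).
$$
Its only nonzero differentials are $d^hx_p=y_p$ and, for $p\ge1$, $d^vx_p=y_{p-1}$. The Dold–Kan correspondence in both directions gives a levelwise connected simplicial space $S(t,i,m)$.

Its $E^2$-term is free on $x_0$ and $y_m$. The total complex is acyclic, so the realization is contractible. Convergence [BF, Theorem B.5] therefore forces $d^{m+1}x_0=\pm y_m$.

Put $A=S(r+3,1,1)$ and $A'=S(r+1,2,r)$. Define $g\colon A'\to A$ by sending the generator $x_0$ of $A'$ to the generator $y_1$ of $A$, and all other generators to zero. This is a map of double complexes. It is an isomorphism on $\pi_2$, and both sides have $\pi_j=0$ for $3\le j\le r+1$.

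Hence we obtain an $r$-stem $Q$ by setting
$$
Q_k=W_kA'\quad(k\ge2),\qquad Q_k=W_kA\quad(k\le1),
$$
with $Q_2\to Q_1$ given by $W_1g\circ q$. The map $g$ also gives maps of stems $\mathcal P[r]A'\to Q\to\mathcal P[r]A$. The term $E^2(Q)$ is free on three classes:
$$
a\in E^2_{r+3,1},\qquad b\in E^2_{r+1,2},\qquad c\in E^2_{0,r+2}.
$$

Suppose that the functor exists. Naturality for $Q\to\mathcal P[r]A$ gives $d^2a=\pm b$. Since $r\ge2$, it follows that $E^{r+1}_{r+1,2}(Q)=0$. For degree reasons, $c$ survives to a nonzero class in $E^{r+1}(Q)$. But naturality for $\mathcal P[r]A'\to Q$ shows that $c$ lies in $d^{r+1}\big(E^{r+1}_{r+1,2}(Q)\big)=0$. This is a contradiction. ∎

So for $r\ge2$, a stem can fail to be realizable because $d^{r+1}$ is not even well defined. This occurs before the obstruction $d^{r+1}d^{r+1}$ considered in [BB].
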